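\documentclass[a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{define}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathcal E}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Singular solutions of a fractional $p$-Laplacian problem with absorption
and the fractional Loewner--Nirenberg problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider nonnegative solutions of $(-\Delta)^s_pu+u^q=0$ outside a compact Ahlfors regular subset of $\R^N$ of codimension $k$, for $0<s<1<p<\infty$ and $q>p-1$. We prove that a strongly singular solution exists if and only if
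\[
(p-1)\Big(1+\frac{sp}{k}\Big)<q<\frac{k(p-1)}{(k-sp)^+}.
\]
This solution is unique, dominates all other solutions, and is comparable to a power of the distance near the singular set. At and above the upper exponent every solution vanishes. As a consequence, for $N\ge4$ the complement of an Ahlfors $n$-regular set in $\mathbb S^N$ carries a complete conformal metric of fractional curvature $Q_s=-1$ if and only if $|n-N/2|<s$, and the metric is then unique.
\end{abstract}

\section{Introduction}
The subject of this paper is the nonlocal problem with absorption
\begin{equation*}
(P)\qquad (-\Delta)^s_pu+u^q=0,\quad u\ge0\qquad\text{in }\Omega:=\R^N\setminus K,
\end{equation*}
where $N\ge2$, $0<s<1<p<\infty$ and $q>p-1$. The set $K$ is nonempty, compact and Ahlfors regular of dimension $n\in[0,N)$. This means that $K$ is the support of a measure $\mu$ such that, for some $\Lambda\ge1$,
\begin{equation}\label{AR}
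\Lambda^{-1}r^n\le\mu(B_r(\xi))\le\Lambda r^n\qquad\text{for }\xi\in K,\ 0<r\le1 .
\end{equation}
Finite sets, compact Lipschitz submanifolds and self-similar Cantor sets are examples. With $[t]^{p-1}=|t|^{p-2}t$, the operator is
\[
(-\Delta)^s_pu(x)=2\,\mathrm{P.V.}\int_{\R^N}\frac{[u(x)-u(y)]^{p-1}}{|x-y|^{N+sp}}\,dy .
\]
No condition is prescribed on $K$ or at infinity. We write
\[
d(x)=\dist(x,K),\qquad k=N-n,\qquad \beta=\frac{sp}{q-p+1}.
\]
The equation is invariant under $u\mapsto r^\beta u(x_0+r\,\cdot)$. For $p=2$ and $q=\frac{N+2s}{N-2s}$ it says that the metric $u^{2/\beta}|dx|^2$ has constant negative fractional curvature \cite{CG}. Finding such a metric which is complete at $K$ is the fractional Loewner--Nirenberg problem.

\subsection{State of the art}
For $s=1$ and $p=2$, Keller \cite{Ke} and Osserman \cite{Os} showed that all solutions obey a bound $u\le Cd^{-\beta}$. Loewner and Nirenberg \cite{LN} constructed complete conformal metrics of constant negative scalar curvature on the complement of a submanifold of dimension $n>(N-2)/2$. This restriction is necessary, see V\'eron \cite{Ve} and Aviles and McOwen \cite{AM}. Labutin \cite{La} found a criterion for arbitrary compact sets. Isolated singularities for the $p$-Laplacian were classified by Friedman and V\'eron \cite{FV}.

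For the fractional Laplacian, Gonz\'alez, Mazzeo and Sire \cite{GMS} introduced the singular Yamabe problem. For polyhomogeneous metrics singular along a smooth submanifold, they related the sign of the curvature to the dimension $n$. Metrics of positive curvature were constructed by Ao et al.\ \cite{ACD}. For the equation with absorption, the closest results concern $p=2$ in a bounded domain. Chen and V\'eron treated measure data \cite{CV1} and obtained strongly singular solutions when $K$ is a point \cite{CV2}. Chen, Felmer and Quaas treated the case of a smooth hypersurface \cite{CFQ2}. In these works strongly singular solutions are unique under a prescribed two-sided rate. Blow-up at the boundary of a domain is studied in \cite{CFQ1,Ab}. We know of no existence and uniqueness theorem for complete metrics of negative fractional curvature with a singular set of general dimension.

For $p\ne2$, Harnack inequalities and the Wiener criterion are available \cite{DKP,KLL}. Recent papers construct $(s,p)$-harmonic functions that blow up on a smooth boundary \cite{LH} or are homogeneous in a cone \cite{BQ}. To our knowledge, the questions above were open for $(P)$ when $p\neq2$, even if $K$ is a point. One obstacle is that the Keller--Osserman argument is local, whereas here the values of $u$ near $K$ act on the equation everywhere. Another is that Green functions and duality are no longer at hand.

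Our strategy comes from the work of Arora, Giacomoni and Warnault \cite{AGW} on $(-\Delta)^s_pu=d^{-\delta}u^{-\gamma}$ in a smooth domain. They regularize the data at a distance $\lambda$ from the boundary and trap the approximate solutions, uniformly in $\lambda$, between barriers built on a power of $d+\lambda$. We do the same with the negative power $(d+\lambda)^{-\beta}$. Their barriers come from a computation on the half-line and a flattening of the boundary. Since $K$ cannot be flattened, we use one barrier for each scale instead.

\subsection{Function spaces and preliminaries}
Put $m=p-1$, $\sigma=sp$ and $L=(-\Delta)^s_p$, so that $\beta q=\beta m+\sigma$. Write
\[
Du(y,z)=u(y)-u(z),\qquad d\nu=\frac{dy\,dz}{|y-z|^{N+\sigma}},\qquad
\E(u,\varphi)=\iint_{\R^{2N}}[Du]^mD\varphi\,d\nu .
\]
Let $[u]_{s,p}^p=\E(u,u)$, and let $[u]_{s,p,G}$ be the same seminorm with the integral restricted to $G\times G$. The space $W_0^{s,p}(G)$ consists of the functions in $W^{s,p}(\R^N)$ that vanish a.e.\ outside $G$. For $u\ge0$ we use the mean
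\[
T(u;x,r)=\Big(\int_{\R^N}\frac{r^\sigma\,u(y)^m}{(r+|x-y|)^{N+\sigma}}\,dy\Big)^{1/m}.
\]
It changes by a bounded factor if $r$ changes by a bounded factor and $x$ moves by $O(r)$. For $G$ open, $X(G)$ is the set of functions $u$ on $\R^N$ with $u\in W^{s,p}_{loc}(G)\cap L^\infty_{loc}(G)$ and $T(|u|;0,1)<\infty$. A \emph{test function} in $G$ is a bounded element of $W^{s,p}(\R^N)$ that vanishes outside a compact subset of $G$.

\begin{define}
A function $u\in X(G)$, nonnegative in $\R^N$, is a solution (resp.\ supersolution) in $G$ if $\E(u,\varphi)+\int u^q\varphi=0$ (resp.\ $\ge0$) for all nonnegative test functions $\varphi$ in $G$. A solution of $(P)$ is a solution in $\Omega$.
\end{define}

Solutions are continuous by Proposition \ref{holder}.

\begin{define}
Let $\gamma_0=(k-sp)^+/(p-1)$. A solution of $(P)$ is \emph{strongly singular} if $\liminf_{d(x)\to0}d(x)^\gamma u(x)>0$ for some $\gamma>\gamma_0$. It is \emph{complete} if $\int_\Gamma u^{1/\beta}=\infty$, with respect to arc length, for every locally rectifiable path $\Gamma$ in $\Omega$ that converges to a point of $K$.
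\end{define}

The letters $c,C$ denote positive constants depending on $N,s,p,q,K$ and on quantities already fixed. Let $K_t=\{d<t\}$. Counting the points of maximal $t$-separated subsets of $K$ with \eqref{AR}, one gets for all $x\in\R^N$, $0<t\le R$ and $0\le a<k$
\begin{equation}\label{vol}
\mu(B_R(x))\le CR^n,\qquad |K_t\cap B_R(x)|\le Ct^kR^n,\qquad \int_{B_R(x)}d^{-a}\le C_aR^{N-a}.
\end{equation}
These bounds are invariant under dilations. The same count gives $|K_t|\ge ct^k$ for $t\le1$. Hence $|K|=0$, and $d^{-a}$ is integrable near $K$ if and only if $a<k$.

For $0<\lambda\le1$ the approximated problem is
\begin{equation*}
(P_\lambda)\qquad Lu+u^q=\lambda^{-\beta q}\mathbf 1_{K_\lambda}\qquad\text{in }\R^N .
\end{equation*}

\begin{pro}\label{approx}
Problem $(P_\lambda)$ has a continuous weak solution $u_\lambda$ with $0\le u_\lambda\le\lambda^{-\beta}$.
\end{pro}
\begin{proof}
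The functional $\frac1p[u]_{s,p}^p+\frac1{q+1}\int|u|^{q+1}-\lambda^{-\beta q}\int_{K_\lambda}u$ is strictly convex and coercive on the space $\{u\in L^{q+1}(\R^N):[u]_{s,p}<\infty\}$. Let $u_\lambda$ be its minimizer. Replacing $u$ by $\min\{u^+,\lambda^{-\beta}\}$ does not increase the functional, which gives the bounds. Continuity follows from Proposition \ref{holder}.
\end{proof}

\subsection{Main results}
The first result is a Keller--Osserman estimate.

\begin{thm}\label{KO}
If $\beta(p-1)<k$, there is $C$ such that $u\le Cd^{-\beta}$ in $\Omega$ for every solution $u$ of $(P)$.
\end{thm}

The range of existence is
\begin{equation}\label{range}
\beta(p-1)<k<\beta q,\qquad\text{that is,}\qquad (p-1)\Big(1+\frac{sp}k\Big)<q<\frac{k(p-1)}{(k-sp)^+},
\end{equation}
where the last quotient is $+\infty$ if $k\le sp$.

\begin{thm}\label{exist}
If \eqref{range} holds, then $(P)$ has exactly one strongly singular solution $U$. Every solution of $(P)$ satisfies $u\le U$, and
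\[
c\,d^{-\beta}\le U\le C\,d^{-\beta}\qquad\text{in }K_{1/2}\setminus K .
\]
Moreover $u_\lambda\to U$ locally uniformly in $\Omega$ as $\lambda\to0$.
\end{thm}

Both inequalities in \eqref{range} are necessary, including their strictness.

\begin{thm}\label{nonex}
\begin{enumerate}
\item If $k\le\beta(p-1)$, then $(P)$ has no strongly singular solution.
\item If $k\ge\beta q$, then $u=0$ is the only solution of $(P)$.
\end{enumerate}
\end{thm}

The growth condition can be replaced by completeness.

\begin{thm}\label{complete}
Assume that $n<N-1$ or $\beta(p-1)>1$. Then $(P)$ has a complete solution if and only if \eqref{range} holds, and in that case $U$ is the only one.
\end{thm}

Let $g_0$ be the round metric of $\mathbb S^N$ and $P_s$ its conformal fractional Laplacian, given by the usual singular integral. Let $v\in L^1(\mathbb S^N)$ be smooth and positive off a closed null set. The fractional curvature of $v^{4/(N-2s)}g_0$ is $Q_s=v^{-\frac{N+2s}{N-2s}}P_sv$. Integrability of $v$ is what makes the singular integral meaningful.

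\begin{cor}\label{yamabe}
Let $K\subset\mathbb S^N$ be compact and Ahlfors regular of dimension $n<N$. Assume that $N>2+2s$ or $n<N-1$. Then $\mathbb S^N\setminus K$ carries a complete metric of the above form with $Q_s=-1$ if and only if
\[
\frac{N-2s}2<n<\frac{N+2s}2 ,
\]
and this metric is unique.
\end{cor}

\begin{remark}
The lower threshold becomes that of Loewner and Nirenberg at $s=1$. The upper one has no local counterpart. The hypothesis of the corollary always holds for $N\ge4$. In the remaining cases, where $N\le3$ and $n\ge N-1$, Theorems \ref{exist} and \ref{nonex} still apply, but we do not prove that complete solutions are strongly singular.
\end{remark}

\subsection{Layout of the paper}
Section \ref{s2} contains the comparison principle, a mean value estimate and the proof of Theorem \ref{KO}. In Section \ref{s3} we build the barrier that carries a lower bound from one scale to a larger one. Theorem \ref{exist} is proved in Section \ref{s4}. Theorems \ref{nonex} and \ref{complete} and Corollary \ref{yamabe} are proved in Section \ref{s5}. The Appendix states the results that we quote.

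\section{Comparison principle and Keller--Osserman estimate}\label{s2}

\begin{Lem}\label{comp}
Let $v,w\in X(G)$ be nonnegative, and suppose that $\varphi=(v-w)^+$ vanishes outside a compact subset of $G$. If $\E(v,\varphi)+\int v^q\varphi\le\E(w,\varphi)+\int w^q\varphi$, then $v\le w$ a.e.
\end{Lem}
\begin{proof}
The function $\varphi$ is a test function and $([Dv]^m-[Dw]^m)D\varphi\ge0$. Hence $\int(v^q-w^q)\varphi\le0$, so $\varphi=0$.
\end{proof}

If $v=w$ in an open set $G$, the definition of $\E$ gives, weakly in $G$,
\begin{equation}\label{ext}
Lv(y)-Lw(y)=2\int_{\R^N\setminus G}\frac{[v(y)-v(z)]^m-[v(y)-w(z)]^m}{|y-z|^{N+\sigma}}\,dz .
\end{equation}
Distinguishing the cases $b\le a/2$ and $b>a/2$, and then exchanging $a$ and $b$, we also have
\begin{equation}\label{elem}
2^{-m}a^m-2b^m\le[a-b]^m\le2a^m-2^{-m}b^m\qquad(a,b\ge0).
\end{equation}
Let $\phi$ be the torsion function of Proposition \ref{torsion} and $\phi_{y,\rho}=\phi((\cdot-y)/\rho)$. Then $L\phi_{y,\rho}=\rho^{-\sigma}$ in $B_\rho(y)$. The next proof uses barriers that coincide with $u$ outside a ball, a device taken from \cite[Section 5]{IMS}.

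\begin{Lem}\label{mean}
\begin{enumerate}
\item[(i)] If $u$ is a solution in $B_r(x)$, then $u^m+r^\sigma u^q\le C\,T(u;x,r)^m$ in $B_{r/4}(x)$.
\item[(ii)] If $u$ is a supersolution in $B_r(x)$, then $u\ge c\min\{T(u;x,r),r^{-\beta}\}$ a.e.\ in $B_{r/32}(x)$.
\end{enumerate}
\end{Lem}
\begin{proof}
By scaling, $x=0$ and $r=1$. Put $T=T(u;0,1)$ and $\Phi(t)=t^m+t^q$.

(i) Let $y\in B_{1/2}$, $0<\rho\le1/8$, $M=\sup_{B_{2\rho}(y)}u$ and $0<\eps\le1/(2\sup\phi)$. Define $W=M(1-\eps\phi_{y,\rho})$ in $B_{2\rho}(y)$ and $W=u$ elsewhere. In $B_\rho(y)$ we have $M/2\le W\le M$. Apply \eqref{ext} to $W$ and $M(1-\eps\phi_{y,\rho})$, and use \eqref{elem}. In $B_\rho(y)$ this gives
\[
LW+W^q\ge(c-\eps^m)\rho^{-\sigma}M^m+2^{-q}M^q-C\rho^{-N-\sigma}T^m .
\]
Fix $\eps$ with $\eps^m\le c/2$. Then either $\Phi(M)\le C\rho^{-N-\sigma}T^m$, or the right-hand side is nonnegative. In the second case Lemma \ref{comp} gives $u\le W$, so $u(y)\le\vartheta M$ with $\vartheta=1-\eps\phi(0)<1$. Since $\Phi(\tau t)\ge\tau^m\Phi(t)$ for $\tau\ge1$, in both cases
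\[
u(y)\le\vartheta\sup_{B_{2\rho}(y)}u+C\rho^{-(N+\sigma)/m}\,\Phi^{-1}(T^m).
\]
Lemma \ref{iter}, applied to $t\mapsto\sup_{B_t}u$ on $[1/4,1/2]$, yields $\sup_{B_{1/4}}u\le C\Phi^{-1}(T^m)$.

(ii) For $|y|\le1/2$ put
\[
I(y)=\int_{|z-y|\ge1/8}u(z)^m(1+|z|)^{-N-\sigma}dz .
\]
Define $W=a\phi_{y,1/16}$ in $B_{1/8}(y)$ and $W=u$ elsewhere. By \eqref{ext} and \eqref{elem}, $LW+W^q\le C\Phi(a)-cI(y)$ in $B_{1/16}(y)$. Choose $a\ge0$ so that the right-hand side vanishes. Lemma \ref{comp} gives $W\le u$. Hence $\Phi(u)\ge cI(y)$, and so
\begin{equation}\label{low}
u^m\ge c\min\{I(y),1\}\qquad\text{a.e. in }B_{1/32}(y).
\end{equation}
Take first $|y|=1/2$. Then $I(y)\ge T^m-I(0)$ and $B_{1/32}(y)$ is disjoint from $B_{1/8}$. Thus \eqref{low} gives $I(0)\ge c\min\{T^m-I(0),1\}$, which implies $I(0)\ge c\min\{T^m,1\}$. Now use \eqref{low} with $y=0$.
\end{proof}

By (ii), a solution of $(P)$ is either zero or positive in $\Omega$. The case $\lambda=0$ of the next proposition is Theorem \ref{KO}.

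\begin{pro}\label{upper}
Assume $\beta m<k$. Let $u$ be a solution of $(P)$ and $\lambda=0$, or let $u=u_\lambda$ with $0<\lambda\le1$. Put $d_\lambda=d+\lambda$. With $C$ independent of $u$ and $\lambda$,
\[
u\le Cd_\lambda^{-\beta}\ \text{ in }\Omega,\qquad T(u;x,r)\le Cr^{-\beta}\ \text{ whenever }r>0\text{ and }d_\lambda(x)\le r .
\]
\end{pro}
\begin{proof}
For $y\in\Omega$ we have
\begin{equation}\label{loc}
u(y)^q\le Cd_\lambda(y)^{-\beta q}+C\int_{\R^N}\frac{u(z)^m}{(d_\lambda(y)+|y-z|)^{N+\sigma}}\,dz .
\end{equation}
This follows from $u_\lambda\le\lambda^{-\beta}$ if $d(y)\le2\lambda$, and from Lemma \ref{mean}(i) with radius $d(y)-\lambda$ otherwise. So it suffices to bound $T(u;x,r)$. We use only \eqref{loc} and \eqref{vol}, and may therefore rescale to $x=0$, $r=1$. Put $T=T(u;0,1)$ and $\ell(y)=1+|y|$, so that $d_\lambda\le\ell$.

Let $b=m/(q-m)$, so that $\sigma b=\beta m$. Fix $\eta\in(0,1)$ with $\beta m+\eta b<k$ and $2\eta b<\sigma$, and set
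\[
\omega=d_\lambda^{\sigma+\eta}\,\ell^{-N-\sigma-2\eta}.
\]
We claim that
\begin{equation}\label{schur}
\int_{\R^N}\frac{\omega(y)}{(d_\lambda(y)+|y-z|)^{N+\sigma}}\,dy\le C\ell(z)^{-N-\sigma}.
\end{equation}
Where $|y-z|\le\ell(z)/2$, the integrand is at most $C\ell(z)^{-N-\sigma-2\eta}|y-z|^{\eta-N}$. Elsewhere it is at most $C\ell(z)^{-N-\sigma}\ell(y)^{-N-\eta}$. This proves \eqref{schur}.

Multiply \eqref{loc} by $\omega$ and integrate. Since $d_\lambda^{-\beta q}\omega\le d^{-\beta m}\ell^{-N-\sigma}$, \eqref{vol} and \eqref{schur} give $\int u^q\omega\le C(1+T^m)$. By H\"older's inequality and \eqref{vol},
\[
T^m\le\Big(\int u^q\omega\Big)^{m/q}\Big(\int d_\lambda^{-\beta m-\eta b}\,\ell^{-N-\sigma+2\eta b}\Big)^{1-m/q}\le C(1+T^m)^{m/q}.
\]
As $T$ is finite and $m<q$, we conclude that $T\le C$.
\end{proof}

\section{Construction of barrier functions}\label{s3}
We first bound the flux of a solution through a cut-off. Part (i) below is the Caccioppoli inequality with tail, compare \cite{DKP}.

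\begin{Lem}\label{flux}
\begin{enumerate}
\item[(i)] If $u$ is a solution in $B_r(x)$, then $[u]^p_{s,p,B_{r/8}(x)}\le Cr^{N-\sigma}T(u;x,r)^p$.
\item[(ii)] Let $0\le\zeta\le1$ be $(1/r)$-Lipschitz with compact support $S$, and locally constant outside a compact set $\Sigma\subset S$. If $u$ is a solution in $B_r(x)$ for every $x\in\Sigma$, then
\[
\iint_{\R^{2N}}|Du|^m|D\zeta|\,d\nu\le Cr^{-\sigma}\int_{\{\dist(y,S)<r\}}T(u;y,r)^m\,dy .
\]
\end{enumerate}
\end{Lem}
\begin{proof}
(i) Let $x=0$, $r=1$ and $T=T(u;0,1)$. By Lemma \ref{mean}, $u\le CT$ in $B_{1/4}$. Take $\chi\in C_c^\infty(B_{1/5})$ with $0\le\chi\le1$ and $\chi=1$ in $B_{1/8}$. Then $\E(u,u\chi^p)\le0$. On $B_{1/4}\times B_{1/4}$, Young's inequality gives
\[
[Du]^mD(u\chi^p)\ge\tfrac14\big(\chi(y)^p+\chi(z)^p\big)|Du|^p-CT^p|D\chi|^p .
\]
For $y\in B_{1/5}$ and $z\notin B_{1/4}$ the integrand is at least $-CTu(z)^m$. Integration gives (i).

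(ii) The pairs with $|y-z|\ge r/16$ contribute at most $Cr^{-\sigma}\int_S(u^m+T(u;\cdot,r)^m)$. This has the required bound, because $T(u;y,r)^m\ge cr^{-N}\int_{B_r(y)}u^m$.

Let $\{x_i\}$ be a maximal $r/16$-separated subset of $\Sigma$. If $|y-z|<r/16$ and $D\zeta\ne0$, the segment $[y,z]$ meets $\Sigma$, so $y$ and $z$ lie in one ball $B_{r/8}(x_i)$. By H\"older's inequality and (i), the pairs in this ball contribute at most
\[
Cr^{N-\sigma}T(u;x_i,r)^m\le Cr^{-\sigma}\int_{B_{r/32}(x_i)}T(u;y,r)^m\,dy .
\]
The balls $B_{r/32}(x_i)$ are disjoint, and (ii) follows.
\end{proof}

The next result is the main step. Its barrier is a capacitary potential with absorption, estimated as in proofs of the Wiener criterion (see \cite{KLL}). The hypothesis involves only a shell around $K$, which will be essential for Theorem \ref{complete}. Note that $k<\beta q$ is equivalent to $\gamma_0<\beta$.

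\begin{thm}\label{growth}
Assume $k<\beta q$ and let $\gamma_0<\gamma<\beta$. For every sufficiently small $\theta\in(0,1/4)$ there are $\theta_1\in(0,\theta/2)$ and $A_0>0$ with the following property. Let $\xi\in K$, $0<r\le1$ and $0<A\le A_0r^{-\beta}$. If $u$ is a continuous supersolution in $\Omega$ and
\[
u\ge A\quad\text{in }\{\theta_1r<d<\theta r\}\cap B_{5r}(\xi),
\]
then $u\ge\theta^\gamma A$ in $\{d>\theta_1r\}\cap B_r(\xi)$.
\end{thm}
\begin{proof}
Rescale to $\xi=0$, $r=1$. The rescaled set and measure satisfy \eqref{vol} and $\mu(B_1)\ge\Lambda^{-1}$. Fix $\kappa$ with $(k-\sigma)^+<\kappa<\gamma m$, and put $E=K_\theta\cap B_2$. In Steps 1 and 2 the constants $c,C$ do not depend on $\theta$.

\smallskip\noindent\textbf{Step 1:} \emph{If $v\in W_0^{s,p}(B_4)$ and $v=1$ on $E$, then $[v]_{s,p}^p\ge c\theta^\kappa$.}

Let $v_\rho(y)$ be the mean of $v$ over $B_\rho(y)$. By Jensen's inequality,
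\[
|v_\rho(y)-v_{2\rho}(y)|^p\le C\rho^{\sigma-N}[v]^p_{s,p,B_{2\rho}(y)} .
\]
Integrating in $\mu$ and using \eqref{vol}, we get for $\rho\le1$
\[
\|v_\rho-v_{2\rho}\|_{L^p(\mu)}^p\le C\rho^{\sigma-k}[v]_{s,p}^p\le C\rho^{-\kappa}[v]_{s,p}^p .
\]
On $K\cap B_1$ we have $v_\theta=1$. For $1\le\rho<2$, the Poincar\'e inequality gives $|v_\rho|\le C[v]_{s,p}$. Summing over $\rho=2^j\theta<1$, we obtain $\mu(B_1)^{1/p}\le C\theta^{-\kappa/p}[v]_{s,p}$.

\smallskip\noindent\textbf{Step 2:} \emph{The barrier.}

For $H\in(0,1]$, let $w$ minimize $\frac1p[w]_{s,p}^p+\frac1{q+1}\int|w|^{q+1}$ among the functions of $W_0^{s,p}(B_4)$ with $w\ge H$ on $E$. By truncation, $0\le w\le H$. For bounded $\varphi\in W_0^{s,p}(B_4)$ we have
\begin{equation}\label{VI}
\E(w,\varphi)+\int w^q\varphi\ge0\quad\text{if }\varphi\ge0\text{ on }E,\quad\text{with equality if }\varphi=0\text{ on }E .
\end{equation}
So $w$ is a supersolution in $B_4$ and a solution in $B_4\setminus\overline{B_2}$. Let $\zeta(y)=\min\{1,(6-2|y|)^+\}$ and take $\varphi=H\zeta-w$. Step 1 and Lemma \ref{flux}(ii), with $r=1/2$, give
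\[
c\theta^\kappa H^p\le[w]_{s,p}^p\le H\E(w,\zeta)+H\int w^q\zeta\le CH\,T(w;0,1)^m+CH^{q+1}.
\]
Since $q+1>p$, we can fix $H=H(\theta)$ so small that the last term is at most half of the first. Then $T(w;0,1)\ge cH\theta^{\kappa/m}$. By Lemma \ref{mean}(ii), applied in unit balls centred in $B_1$, and since $\kappa/m<\gamma$, we get for small $\theta$
\begin{equation}\label{wlow}
w\ge cH\theta^{\kappa/m}\ge\theta^\gamma H\qquad\text{a.e. in }B_1 .
\end{equation}

\noindent\textbf{Step 3:} \emph{Comparison.}

Put $A_0=H/2$ and $v=(H/A)u$. With $c_1=1-2^{m-q}>0$,
\begin{equation}\label{slack}
Lv+v^q\ge\big(1-(A/H)^{q-m}\big)v^q\ge c_1v^q\qquad\text{in }\Omega .
\end{equation}
Let $F=\{d\ge\theta\}\cap\overline{B_4}$. If $F\ne\emptyset$, some point of $B_4$ has $d=3\theta/4$, so $v\ge H$ on a ball of radius $\theta/4$ contained in $B_5$. Lemma \ref{mean}(ii), with radius $\theta$, then gives $v\ge c_2$ on $F$. Here $c_2>0$ depends on $\theta$ but not on $\theta_1$.

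Let $Z=\{d\le\theta_1\}\cap B_5$. Define $\tilde v=\max\{v,H\}$ in $Z$ and $\tilde v=v$ elsewhere. Then $\tilde v\ge H$ in $K_\theta\cap B_5$, so $\varphi=(w-\tilde v)^+$ vanishes outside $F$, and in particular on $E$. If $\varphi(y)>0$ and $z\in Z$, then $v(y)<H$, $|y-z|\ge\theta/2$ and
\[
[v(y)-\tilde v(z)]^m-[v(y)-v(z)]^m\ge-2H^m .
\]
By \eqref{ext}, \eqref{slack} and $|Z|\le C\theta_1^k$,
\[
\E(\tilde v,\varphi)+\int\tilde v^q\varphi\ge\big(c_1c_2^q-CH^m\theta^{-N-\sigma}\theta_1^k\big)\int\varphi\ge0
\]
once $\theta_1$ is small enough. By \eqref{VI} and Lemma \ref{comp}, $w\le\tilde v$. The conclusion follows from \eqref{wlow}.
\end{proof}

\begin{cor}\label{lower}
Assume $k<\beta q$.
\begin{enumerate}
\item[(i)] $u_\lambda\ge c(d+\lambda)^{-\beta}$ in $K_{1/2}$, with $c$ independent of $\lambda$.
\item[(ii)] Every strongly singular solution satisfies $u\ge cd^{-\beta}$ in $K_{1/2}\setminus K$.
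\end{enumerate}
\end{cor}
\begin{proof}
Fix $\gamma$ and $\theta$ as in Theorem \ref{growth}. For a continuous supersolution $u$ and $0<r\le1$, put
\[
b(r)=r^\beta\inf\{u(x):\theta_1r<d(x)<r\}.
\]
Apply the theorem at every $\xi\in K$, with $A=\min\{(\theta r)^{-\beta}b(\theta r),A_0r^{-\beta}\}$. This gives $b(r)\ge\min\{\theta^{\gamma-\beta}b(\theta r),\theta^\gamma A_0\}$. Since $\theta^{\gamma-\beta}>1$, induction yields
\begin{equation}\label{rec}
b(r)\ge\min\{\theta^{j(\gamma-\beta)}b(\theta^jr),\ \theta^\gamma A_0\}\qquad(j\ge0).
\end{equation}

(i) Let $x\in K_{\lambda/2}$. For a small $a>0$ independent of $\lambda$, the function $W=a\lambda^{-\beta}\phi_{x,\lambda/2}$ satisfies $LW+W^q\le\lambda^{-\beta q}$ in $B_{\lambda/2}(x)\subset K_\lambda$. By Lemma \ref{comp}, $u_\lambda\ge c\lambda^{-\beta}$ in $K_{\lambda/2}$. If $\lambda/2\le d(x)<1/2$, use \eqref{rec} with $r=2d(x)$ and with $j$ such that $\theta\lambda/2<\theta^jr\le\lambda/2$. Then $b(\theta^jr)\ge c$, and so $u_\lambda(x)\ge cd(x)^{-\beta}$.

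(ii) We have $u\ge cd^{-\gamma'}$ near $K$ for some $\gamma'\in(\gamma_0,\beta)$. Choose $\gamma\in(\gamma_0,\gamma')$. For large $j$, the first term in \eqref{rec} is at least $cr^{\beta-\gamma'}\theta^{j(\gamma-\gamma')}$, which tends to infinity. Hence $b(r)\ge\theta^\gamma A_0$ for all $r\le1$.
\end{proof}

\section{Existence and uniqueness}\label{s4}
Uniqueness rests on a quantitative form of the strong comparison principle, applied at points approaching $K$.

\begin{pro}\label{max}
Assume $\beta m<k$. Let $u,V$ be solutions of $(P)$ with $u\ge cd^{-\beta}$ near $K$. Then $V\le u$.
\end{pro}
\begin{proof}
By Theorem \ref{KO}, $M=\limsup_{d(x)\to0}V/u$ is finite and $V\to0$ at infinity. For $M'>\max\{M,1\}$ and $\eps>0$, the function $M'u+\eps$ is a supersolution that exceeds $V$ near $K$ and near infinity. Lemma \ref{comp} therefore gives $V\le\max\{M,1\}\,u$. Suppose, for a contradiction, that $M>1$.

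Choose $x_j$ with $d(x_j)\to0$ and $V(x_j)/u(x_j)\to M$. Rescale $u$ and $V$ around $x_j$ with $r=d(x_j)/4$, and call the results $u_j$ and $V_j$. By Propositions \ref{upper} and \ref{holder}, these functions are bounded in $C^\alpha(B_1)$, with $\alpha=s$ if $p\ge2$, and their means $T(\cdot;0,1)$ are bounded. Also $u_j\ge c$ in $B_1$. Put $w=Mu_j$ and $h=w-V_j$. Then $h\ge0$ in $\R^N$ and $h(0)\to0$ as $j\to\infty$. The constants below do not depend on $j$, $\eps$ or $t$.

Take $\chi\in C_c^\infty(B_{1/2})$ with $0\le\chi\le1$ and $\chi=1$ in $B_{1/4}$. For $0\le t\le\eps\le1$, let
\[
\psi_t=(\eps\chi-t-h)^+,\qquad F(t)=\int\psi_t .
\]
Where $\psi_t>0$ we have $V_j\ge Mu_j-\eps$. Since $M^q>M^m$, for small $\eps$ it follows that
\begin{equation}\label{gap}
\iint\big([Dw]^m-[Dw-Dh]^m\big)D\psi_t\,d\nu=\int(V_j^q-M^mu_j^q)\psi_t\ge cF(t).
\end{equation}
The first factor on the left has the sign of $Dh$, and $D\psi_t=\tau(\eps D\chi-Dh)$ for some $\tau=\tau(y,z)\in[0,1]$. So the integrand can be positive only if $Dh$ lies between $0$ and $\eps D\chi$ and one of $y,z$ belongs to $\{\psi_t>0\}$. In that case it is at most $C\eps^{\bar p}g(y,z)$, where $\bar p=\min\{p,2\}$ and
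\[
g=|D\chi|^p\ \text{ if }p\le2,\qquad g=|D\chi|^p+|D\chi|^2|Dw|^{p-2}\ \text{ if }p>2 .
\]
For $y\in B_{1/2}$ we have $\int g(y,z)|y-z|^{-N-\sigma}dz\le C$. When $p>2$, this uses $2+s(p-2)>\sigma$ near the diagonal and $w^{p-2}\le1+w^m$ away from it. Thus \eqref{gap} gives, for a.e.\ $t$,
\[
F(t)\le C\eps^{\bar p}\,|\{\psi_t>0\}|=-C\eps^{\bar p}F'(t).
\]
Hence $F(\eps/4)\le C\exp(-c\eps^{1-\bar p})$.

On the other hand, $h(0)\le\eps/4$ for large $j$. Then $h\le\eps/2$ in a ball of radius $c\eps^{1/\alpha}$ around $0$, and so $F(\eps/4)\ge c\eps^{1+N/\alpha}$. Since $\bar p>1$, the two bounds are incompatible for small $\eps$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{exist}:}
By Proposition \ref{upper} and Corollary \ref{lower}(i),
\[
u_\lambda\le C(d+\lambda)^{-\beta}\ \text{ in }\R^N,\qquad u_\lambda\ge c(d+\lambda)^{-\beta}\ \text{ in }K_{1/2}.
\]
By Proposition \ref{holder} and Lemma \ref{flux}(i), the functions $u_\lambda$ are bounded in $C^\alpha(G)\cap W^{s,p}(G)$ as $\lambda\to0$, for each $G\Subset\Omega$. Along a subsequence they converge locally uniformly in $\Omega$ to a function $U$, which satisfies the same two bounds with $\lambda=0$. Since $\beta m<k$, we have $U\in X(\Omega)$.

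Let $\varphi$ be a test function with support in an open set $G\Subset\Omega$. On $G\times G$, the functions $[Du_\lambda]^m$ are bounded in $L^{p/m}(\nu)$ and converge pointwise, hence weakly. On the rest of $\R^{2N}$ we use dominated convergence, with $u_\lambda^m\le Cd^{-\beta m}$. Thus $U$ solves $(P)$. It is strongly singular because $\beta>\gamma_0$.

By Corollary \ref{lower}(ii) and Proposition \ref{max}, any strongly singular solution dominates all solutions. This gives maximality and uniqueness, and therefore convergence of the whole family $u_\lambda$. \qed

\section{Nonexistence and completeness}\label{s5}

\noindent\textbf{Proof of Theorem \ref{nonex}:}

\noindent\textbf{Case 1:} $k\le\beta m$. Then $k<\beta q$. By Corollary \ref{lower}(ii), a strongly singular solution would satisfy $u^m\ge cd^{-\beta m}$ near $K$. This function is not integrable, which contradicts $u\in X(\Omega)$.

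\smallskip\noindent\textbf{Case 2:} $k\ge\beta q$. As in the local case \cite{Ve}, we first show that $u^q$ is integrable near $K$, and then use this to improve the same estimate. Since $k>\beta m$, Proposition \ref{upper} applies. For $\eps,t\in(0,1)$ let
\[
\Theta(a)=\min\{(a-\eps)^+,1\},\qquad\zeta=\min\{1,(3-d/t)^+\}.
\]
As $u\to0$ at infinity, $\varphi=\Theta(u)(1-\zeta)$ is a test function in $\Omega$. Since $\Theta$ is nondecreasing and $0\le\Theta\le1$, we have $[Du]^mD\varphi\ge-|Du|^m|D\zeta|$. Lemma \ref{flux}(ii), with $r=t$, gives
\begin{equation}\label{rem}
\int_{\{d>3t\}}u^q\Theta(u)\le J_t:=Ct^{-\sigma}\int_{K_{4t}}T(u;y,t)^m\,dy .
\end{equation}
By Proposition \ref{upper} and \eqref{vol}, $J_t\le Ct^{k-\beta q}\le C$. Letting $t\to0$, we find $\int_{\{u>2\}}u^q<\infty$.

For $a>2$ put $f_a=u^m\mathbf 1_{\{u>a\}}$. Then $\|f_a\|_{L^{q/m}}\to0$ as $a\to\infty$. The function $T(u;\cdot,t)^m$ is the convolution of $u^m\le f_a+a^m$ with a kernel whose integral does not depend on $t$. By the inequalities of H\"older and Young,
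\[
J_t\le Ct^{k(1-m/q)-\sigma}\|f_a\|_{L^{q/m}}+Ca^mt^{k-\sigma}.
\]
Here $k(1-m/q)\ge\sigma$ and $k>\sigma$. Letting $t\to0$ and then $a\to\infty$, we see that $J_t\to0$. By \eqref{rem}, $u\le\eps$. Since $\eps$ is arbitrary, $u=0$. \qed

\bigskip\noindent\textbf{Proof of Theorem \ref{complete}:}
If \eqref{range} holds, then $U^{1/\beta}\ge c/d$ near $K$. As $d$ is $1$-Lipschitz, $U$ is complete. Conversely, let $u$ be a complete solution. Then $u>0$ in $\Omega$, and $k<\beta q$ by Theorem \ref{nonex}.

\smallskip\noindent\textbf{Case 1:} $k>1$. We show that $e(x):=u(x)d(x)^\beta$ is bounded below by a positive constant in $K_{1/2}\setminus K$. Then $u$ is strongly singular, and Theorems \ref{exist} and \ref{nonex} finish the proof.

Fix $\gamma$ and $\theta$ as in Theorem \ref{growth}, with $2^{1+\beta}\theta^{\beta-\gamma}\le1/2$. Suppose that $0<d(x_0)<1/2$ and $e(x_0)\le\eps$, where $\eps$ is small. Let $\xi$ be a point of $K$ nearest to $x_0$, and put $r=2d(x_0)$ and $A=2\theta^{-\gamma}u(x_0)$. For small $\eps$ we have $A\le A_0r^{-\beta}$. The conclusion of Theorem \ref{growth} fails at $x_0$. So there is $x_1\in B_{5r}(\xi)$ with $\theta_1r<d(x_1)<\theta r$ and $u(x_1)<A$. Consequently
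\begin{equation}\label{chain}
d(x_1)\le d(x_0)/2,\qquad e(x_1)\le e(x_0)/2 .
\end{equation}

Next we join $x_0$ to $x_1$ by a path that keeps away from $K$. Let $0<\theta_2<\theta_1/2$. The set $K\cap B_{7r}(\xi)$ is covered by $C\theta_2^{-n}$ balls of radius $\theta_2r$. Hence the vectors $h\in B_{\theta_1r/2}$ for which the segment $[x_0+h,x_1+h]$ meets $K_{\theta_2r}$ form a set of measure at most
\[
C\theta_2^{-n}(\theta_2r)^{N-1}r=C\theta_2^{k-1}r^N .
\]
Since $k>1$, we can fix $\theta_2$ so that this is less than $|B_{\theta_1r/2}|$. For a suitable $h$, the polygonal path $\Gamma_0$ through $x_0$, $x_0+h$, $x_1+h$, $x_1$ then lies in $\{d\ge\theta_2r\}\cap B_{6r}(\xi)$ and has length at most $Cr$.

As $\eps$ is small, Lemma \ref{mean}(ii) gives $T(u;x_0,d(x_0))\le Cu(x_0)$. Lemma \ref{mean}(i), with radius $\theta_2r$, then gives $u\le Cu(x_0)$ on $\Gamma_0$. Therefore
\[
\int_{\Gamma_0}u^{1/\beta}\le Ce(x_0)^{1/\beta}.
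\]
By \eqref{chain} we can repeat the construction from $x_1$, and so on. The resulting path converges to a point of $K$, and the integral of $u^{1/\beta}$ along it is at most $C\sum_j(2^{-j}\eps)^{1/\beta}<\infty$. This contradicts completeness.

\smallskip\noindent\textbf{Case 2:} $k\le1<\beta m$. Now \eqref{range} fails, and we must reach a contradiction. The argument is in the spirit of Schoen and Yau \cite{SY}. Extend $f=u^{1/\beta}$ by zero on $K$, so that $f\in L^{\beta m}_{loc}(\R^N)$. Take a ball $B\Subset\Omega$ and $R$ with $B\cup K\subset B_R$. Polar coordinates around $\xi$, together with \eqref{vol} and $n\ge N-1$, give
\[
\int_K\int_B\Big(\int_{[z,\xi]}f\Big)dz\,d\mu(\xi)\le C\int_{B_R}f(y)\int_K\frac{d\mu(\xi)}{|y-\xi|^{N-1}}\,dy\le C\int_{B_R}f\,\log\Big(2+\frac1d\Big).
\]
The last integral is finite by H\"older's inequality. So $f$ is integrable along some segment $[z,\xi]$. The part of this segment before its first point in $K$ contradicts completeness. \qed

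\bigskip\noindent\textbf{Proof of Corollary \ref{yamabe}:}
Project stereographically from a pole outside $K$, and keep the name $K$ for the image. Take $p=2$ and $q=\frac{N+2s}{N-2s}$. Then $\beta=\frac{N-2s}2$ and $\beta q=\frac{N+2s}2$. So \eqref{range} reads $|n-N/2|<s$, and $\beta>1$ means $N>2+2s$.

Let $b(x)=(1+|x|^2)^{-\beta}$. By the conformal covariance of $P_s$ \cite{CG}, for a suitable constant $c_0>0$ the function $u=c_0bv$ solves $(P)$ exactly when $Q_s=-1$ away from $K$ and the pole. Moreover $v\in L^1(\mathbb S^N)$ is equivalent to $T(u;0,1)<\infty$. A complete metric gives a complete solution, so necessity and uniqueness follow from Theorem \ref{complete}.

For existence, take the function $v$ associated with $U$. We only have to check that it extends across the pole. Recall that $Lb=c(1+|x|^2)^{-(N+2s)/2}$. Define $W=U$ in $K_1$ and $W=ab$ elsewhere. By \eqref{ext} and $U\in L^1(K_1)$, for large $a$ we have $LW\ge0$ in $\{d>2\}$ and $W\ge U$ in $K_3$. Comparing $U$ with $W+\eps$ gives $U\le ab$ outside $K_1$. Hence $v$ is bounded near the pole.

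Now use a chart in which the pole is a finite point. A smooth cut-off $\zeta_t$ of radius $t$ around this point satisfies $\|L\zeta_t\|_{L^1}\le Ct^{N-2s}\to0$. So the equation holds across the pole in the sense of distributions. By the usual interior regularity for $(-\Delta)^s$ and Lemma \ref{mean}(ii), $v$ is smooth and positive on $\mathbb S^N\setminus K$. The metric is complete because $U^{1/\beta}\ge c/d$ near $K$. \qed

\appendix
\section{Appendix}
We collect here the three quoted results used in the proofs.

\begin{pro}[{\cite[Corollary 5.5]{IMS}, \cite[Theorem 1.4]{BLS}}]\label{holder}
There are $\alpha\in(0,1)$ and $C$, depending on $N,s,p$, such that every weak solution $u\in X(B_2)$ of $(-\Delta)^s_pu=f$ in $B_2$ satisfies
\[
\|u\|_{C^\alpha(B_1)}\le C\Big(\|u\|_{L^\infty(B_2)}+T(|u|;0,1)+\|f\|_{L^\infty(B_2)}^{1/(p-1)}\Big).
\]
If $p\ge2$, one can take $\alpha=s$.
\end{pro}

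By \eqref{ext}, one may replace $u$ by $u\mathbf 1_{B_2}$ before applying the cited theorems in smaller balls. So no further integrability of $u$ is needed outside $B_2$.

\begin{pro}[{\cite[Theorem 1.1 and Lemma 4.1]{IMS}}]\label{torsion}
The weak solution $\phi\in W_0^{s,p}(B_1)$ of $(-\Delta)^s_p\phi=1$ in $B_1$ is continuous in $\R^N$ and positive in $B_1$.
\end{pro}

\begin{Lem}[{\cite[Lemma 6.1]{Gi}}]\label{iter}
Let $f\ge0$ be bounded on $[a,b]$, and let $0\le\vartheta<1$, $\kappa>0$ and $A\ge0$. If $f(t)\le\vartheta f(t')+A(t'-t)^{-\kappa}$ for all $a\le t<t'\le b$, then $f(a)\le C(\vartheta,\kappa)A(b-a)^{-\kappa}$.
\end{Lem}

\end{document}
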